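\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\src}{\mathsf s}
\newcommand{\rng}{\mathsf r}

\title{An elementary proof of the embedding theorem for LV-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khanh and Thanh determined which LV-algebras embed in a division ring and showed that their universal division rings of fractions are free fields. Their proof depends on Bergman's universal ring constructions and on Cohn's localization theorem for projective rank functions. We give a short proof by matrix calculations that uses neither. A polynomial path from the generating matrix to the identity shows that the algebra embeds in the group algebra of a free group. The Gram--Schmidt process then gives universality and the uniqueness of the projective rank function.
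\end{abstract}

\section{Introduction}

Let $K$ be a field and $(E,\omega)$ a row-finite weighted graph with at least one edge. Thus each edge $e$ has a source $\src(e)$, a range $\rng(e)$ and an integer weight $\omega(e)\ge1$, and each vertex emits finitely many edges. If $v$ is not a sink, let $\omega(v)$ be the largest weight of an edge leaving $v$. Hazrat's \emph{weighted Leavitt path algebra} $A=L_K(E,\omega)$ \cite{H} is generated by the vertices, which are orthogonal idempotents, and by elements $e_i=\src(e)e_i\rng(e)$ and $e_i^*=\rng(e)e_i^*\src(e)$ for $1\le i\le\omega(e)$, subject to
\begin{equation}\label{rel}
\sum_{\src(e)=v}e_ie_j^*=\delta_{ij}v\quad(i,j\le\omega(v)),\qquad
\sum_{i\le\omega(v)}e_i^*f_i=\delta_{ef}\,\rng(e)\quad(\src(e)=\src(f)=v)
\end{equation}
for each non-sink $v$. Here $e_i=e_i^*=0$ for $i>\omega(e)$. The \emph{LV-algebras} of Hazrat and Preusser \cite{HP} are those for which $E$ is connected, all weights are at least $2$, and the largest weight at each non-sink occurs at least twice. We shall not need these extra conditions.

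If $E$ has one vertex, list its loops $e^{(1)},\dots,e^{(n)}$ so that their weights satisfy $w_1\le\dots\le w_n$. Put $x_{ij}=e^{(j)}_i$ and $y_{ji}=(e_i^{(j)})^*$. Then $A$ is the unital algebra generated by the entries of the $w_n\times n$ matrix $X=(x_{ij})$ and the $n\times w_n$ matrix $Y=(y_{ji})$, subject to
\[
XY=I,\qquad YX=I,\qquad x_{ij}=y_{ji}=0\quad(i>w_j).
\]

\begin{theorem}\label{A}
The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $A$ embeds in a division ring.
\item[\rm(ii)] $E$ has one vertex, $w_n=n$, and $w_j>j$ for $1\le j<n$.
\item[\rm(iii)] $A$ embeds in the group algebra over $K$ of a free group.
\end{enumerate}
\end{theorem}

To describe the division ring we recall some terms. A division ring $F\supseteq A$ is a \emph{universal division ring of fractions} of $A$ if $A$ generates $F$ as a division ring, and every square matrix over $A$ that is inverted by some homomorphism to a division ring is invertible over $F$. This is equivalent to the definition by specializations, and determines $F$ up to a unique $A$-isomorphism \cite[Theorem~4.4.1]{C1}. The \emph{free field} $\FF(Z)$ is the universal division ring of fractions of the free algebra $K\langle Z\rangle$.

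A \emph{projective rank function} is an additive function $\rho$ from isomorphism classes of finitely generated projective right $A$-modules to $\mathbb R_{\ge0}$ with $\rho(A)=1$. It is \emph{faithful} if it vanishes only at $0$. An $m\times m$ matrix is \emph{$\rho$-full} if it does not factor through such a module $Q$ with $\rho(Q)<m$. If $\Sigma$ is a set of square matrices over a $K$-algebra $\Lambda$, the \emph{universal localization} $\Lambda_\Sigma$ is the ring obtained by formally adjoining their inverses. It is again a $K$-algebra.

\begin{theorem}\label{B}
Assume {\rm(ii)}. Let $F$ be the free field on the $2\sum_jw_j-n^2$ symbols
\[
p_j\quad(1\le j\le n),\qquad l_{ij},\ t_{ji}\quad(1\le j<i\le w_j).
\]
Let $P=\operatorname{diag}(p_1,\dots,p_n)$. Let $L=(l_{ij})$ and $T=(t_{ji})$ be lower and upper unitriangular, with zeros in the remaining off-diagonal positions.
\begin{enumerate}
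\item[\rm(a)] The assignment $X\mapsto LPT^{-1}$ embeds $A$ in $F$, and $F$ is the universal division ring of fractions of $A$.
\item[\rm(b)] Finitely generated projective $A$-modules are stably free. There is a unique projective rank function $\rho$ on $A$, and it is integer-valued and faithful. If $Q_j\subseteq A^{w_j}$ is the kernel of the upper left $j\times w_j$ block of $Y$, then $\rho(Q_j)=w_j-j$.
\item[\rm(c)] A square matrix over $A$ is $\rho$-full if and only if it is invertible over $F$, and $F$ is the universal localization of $A$ at the $\rho$-full matrices.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
Hazrat and Preusser \cite[Theorem~41]{HP} proved that LV-algebras with one vertex are domains. For LV-algebras, the equivalence of (i) and (ii) and Theorem~\ref{B} are the main results of Khanh and Thanh \cite[Theorems~1--3 and Corollary~1]{KT}. (They also use the distinct weights $d_1<\dots<d_k$ and the numbers $N_i$ of loops of weight at most $d_i$. Since $w_{N_i}=d_i$, the conditions on the weights in (ii) say that $d_k=n$ and $d_i>N_i$ for $i<k$. Their class $q_i$ is that of $Q_{N_i}$.)

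Their proof is the only one we know. It uses the normal form for $A$. It uses Preusser's theorem \cite{P} that $A$ is hereditary and his computation of its monoid of projective modules, which rest on Bergman's universal ring constructions \cite{B}. It then obtains a division ring from Cohn's localization theorem for projective rank functions \cite[Proposition~4.6.13]{C1}. Finally it identifies this division ring with a free field by constructing specializations in both directions. The coordinates $X=LPT^{-1}$ are theirs, and (iii) can be read off from their final result.

\paragraph{What is new.}
The proof is new, and runs in the opposite direction. We show directly that the explicit map $X\mapsto LPT^{-1}$ is injective (Section~\ref{sec:embed}). We then show that $A$ is a retract of a localized free algebra (Section~\ref{sec:univ}), and Theorem~\ref{B} follows. No normal form, heredity, coproduct theorem or localization theorem for rank functions is used. The statements about projective modules become consequences, and are not needed for Theorem~\ref{A} or Theorem~\ref{B}(a).

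We quote two classical facts about free objects. Theorem~\ref{A} uses only the first. The second is the basic property of the free field that appears in the statement of Theorem~\ref{B}.
\begin{enumerate}
\item[(MN)] The group algebra over $K$ of a free group embeds in a division ring (Malcev \cite{M}, Neumann \cite{N}).
\item[(FF)] A matrix over $K\langle Z\rangle$ that has rank $k$ over $\FF(Z)$ is a product $UV$ of matrices over $K\langle Z\rangle$, where $U$ has $k$ columns (Cohn \cite[Theorem~7.5.13]{C2}, applied to the free algebra).
\end{enumerate}
The other classical devices we use, including Whitehead's lemma and Cohn's form of Cramer's rule, are proved where they occur.

\section{Necessity}

All vertices and all $e_i$ with $i\le\omega(e)$ are nonzero in $A$. To see this we use a branching system, as in \cite{HPS}. Take disjoint countably infinite sets $\Omega_v$, one for each vertex. For each edge $e$, partition $\Omega_{\rng(e)}$ into infinite sets $D_{e,i}$, $1\le i\le\omega(e)$. For each non-sink $v$ and each $i\le\omega(v)$, partition $\Omega_v$ into infinite sets $D'_{e,i}$, indexed by the edges $e$ leaving $v$ with $\omega(e)\ge i$. On the vector space with basis $\bigcup_v\Omega_v$, let $v$ act as the identity of $\Omega_v$, let $e_i$ act as a bijection $D_{e,i}\to D'_{e,i}$, and let $e_i^*$ act as its inverse. Each of them kills the other basis vectors. The relations \eqref{rel} hold because the sets form partitions, and all these operators are nonzero.

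\begin{proof}[Proof of {\rm(i)$\Rightarrow$(ii)}]
Let $A$ lie in a division ring $D$. The vertices are nonzero orthogonal idempotents, so there is only one, and it equals $1_D$. Since $X$ is invertible over $D$, it is square, so $w_n=n$.

Suppose that $w_j\le j$ for some $j<n$. Then the first $j$ rows of $Y$ have the form $(Y_1\ \ 0)$ with $Y_1$ of size $j\times j$. Write the first $j$ rows of $X$ as $(X_1\ \ X_2)$ in the same way. From $YX=I$ we get $Y_1X_1=I_j$ and $Y_1X_2=0$. Hence $Y_1$ is invertible over $D$, and $X_2=0$. But $x_{1n}\neq0$ is an entry of $X_2$.
\end{proof}

The implication (iii)$\Rightarrow$(i) is (MN). \emph{From now on we assume} (ii).

\section{Gauss coordinates}

Let $R$ be a unital $K$-algebra. Let $\HH$ be the set of $n\times n$ matrices $M$ over $R$ with $M_{ij}=0$ for $i>w_j$, and $\HH'$ the set of those with $M_{ji}=0$ for $i>w_j$. Call $M\in\GL_n(R)$ \emph{admissible} if $M\in\HH$ and $M^{-1}\in\HH'$. The $K$-algebra homomorphisms $f\colon A\to R$ correspond bijectively to the admissible matrices, by $f\mapsto f(X)$. In particular, the identity matrix gives a homomorphism $\varepsilon\colon A\to K$.

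The condition $i>w_j$ is preserved by increasing $i$ or decreasing $j$. Therefore
\begin{equation}\label{tri}
\begin{gathered}
\HH\text{ is closed under left and right multiplication by upper triangular matrices,}\\
\HH'\text{ is closed under left and right multiplication by lower triangular matrices.}
\end{gathered}
\end{equation}

Call $M\in M_n(R)$ \emph{Gaussian} if its leading principal submatrices $M[1],\dots,M[n]$ are invertible. This property is unaffected by multiplying on the left by a lower unitriangular matrix or on the right by an upper unitriangular one. So Gaussian elimination shows that $M$ is Gaussian if and only if
\[
M=L_MP_MT_M^{-1}
\]
with $L_M$ lower unitriangular, $P_M$ invertible diagonal and $T_M$ upper unitriangular. The factors are unique, since a lower unitriangular matrix that is upper triangular equals $I$. As $M^{-1}=T_MP_M^{-1}L_M^{-1}$, it follows from \eqref{tri} that
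\begin{equation}\label{gauss}
\text{a Gaussian matrix $M$ is admissible if and only if $L_M\in\HH$ and $T_M\in\HH'$.}
\end{equation}

Let $B=K\langle p_j^{\pm1},l_{ij},t_{ji}\rangle$ be the free algebra on the $n+2\sum_j(w_j-j)=2\sum_jw_j-n^2$ symbols of Theorem~\ref{B}, with the $p_j$ inverted. It is spanned by reduced words, so it is a subalgebra of the group algebra of the free group on these symbols.

\begin{lemma}\label{lem:gauss}
There is a homomorphism $\varphi\colon A\to B$ with $\varphi(X)=LPT^{-1}$. Every $K$-algebra homomorphism $f\colon A\to R$ for which $f(X)$ is Gaussian factors through $\varphi$.
\end{lemma}

\begin{proof}
By \eqref{gauss}, $LPT^{-1}$ is admissible. If $M=f(X)$ is Gaussian, then by \eqref{gauss} there is a homomorphism $\beta\colon B\to R$ sending $L,P,T$ to $L_M,P_M,T_M$, and $f=\beta\varphi$.
\end{proof}

\section{The embedding}\label{sec:embed}

By Lemma~\ref{lem:gauss}, to prove that $\varphi$ is injective it is enough to find one injective $f$ with $f(X)$ Gaussian. We do this by joining $X$ to the identity through admissible matrices. First we split $X$ into factors that can be deformed independently.

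Consider the following subgroups of $\GL_n(R)$, where $\oplus$ denotes the block diagonal sum:
\[
\Gamma_{\le m}=\GL_m(R)\oplus I_{n-m},\qquad
\Gamma_{>m}=I_m\oplus\GL_{n-m}(R),\qquad
G_j(R)=\Gamma_{>j-1}\cap\Gamma_{\le w_j}.
\]
Thus $G_j(R)$ is the full general linear group on the coordinates $j,\dots,w_j$.

\begin{lemma}\label{lem:factor}
{\rm(a)} Over any $R$, every product $g_1\cdots g_n$ with $g_j\in G_j(R)$ is admissible.

{\rm(b)} There is a $K$-algebra $R\supseteq A$ over which $X$ is such a product.
\end{lemma}

\begin{proof}
(a) Fix $j$, and write the product as $gg'$ with $g=g_1\cdots g_j\in\Gamma_{\le w_j}$ and $g'=g_{j+1}\cdots g_n\in\Gamma_{>j}$. The $j$th column of $gg'$ is that of $g$, and the $j$th row of $(gg')^{-1}$ is that of $g^{-1}$. As $j\le w_j$, both vanish beyond position $w_j$.

(b) Let $A$ act through $\varepsilon$ on a vector space $W$ of countably infinite dimension. Then $V=A\oplus W$ is a faithful left $A$-module of countable dimension, so $A\subseteq R:=\operatorname{End}_K(V)$. Regard matrices over $R$ as operators on $V^n=V_1\oplus\dots\oplus V_n$. Write $V_{\le m}$ for the sum of the first $m$ summands and $V_{>m}$ for the sum of the others. Admissibility of $X$ gives
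\[
XV_{\le j}\subseteq V_{\le w_j},\qquad X^{-1}V_{>w_j}\subseteq V_{>j}.
\]

Fix $j$ with $1\le j<n$. Since $V^n=XV_{\le j}\oplus XV_{>j}$, the first inclusion gives
\[
V_{\le w_j}=XV_{\le j}\oplus C,\qquad\text{where } C=V_{\le w_j}\cap XV_{>j}.
\]
Now we use $w_j>j$. As $X$ is the identity on $W^n$, the space $C$ contains the copy of $W$ in $V_{j+1}$. So $C$ and $V_{j+1}\oplus\dots\oplus V_{w_j}$ both have countably infinite dimension. Hence there is an automorphism $h_j$ of $V^n$ that equals $X$ on $V_{\le j}$, maps $V_{j+1}\oplus\dots\oplus V_{w_j}$ onto $C$, and is the identity on $V_{>w_j}$. Then $X^{-1}h_j$ is the identity on $V_{\le j}$. It also maps $V_{>j}$ into itself, by the definition of $C$ and the second inclusion. Thus
\[
h_j\in\Gamma_{\le w_j},\qquad X^{-1}h_j\in\Gamma_{>j}.
\]
The same holds for $h_0=I$, with $w_0=0$, and for $h_n=X$. Therefore
\[
g_j:=h_{j-1}^{-1}h_j=(X^{-1}h_{j-1})^{-1}(X^{-1}h_j)\in\Gamma_{\le w_j}\cap\Gamma_{>j-1}=G_j(R),
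\]
and $g_1\cdots g_n=X$.
\end{proof}

\begin{proposition}\label{prop:inj}
The homomorphism $\varphi\colon A\to B$ is injective.
\end{proposition}

\begin{proof}
Take $R$ and $X=g_1\cdots g_n$ from Lemma~\ref{lem:factor}(b). Put $R'=M_2(R)$, with diagonal subalgebra $R\times R$, and let $z$ be a central indeterminate. We recall Whitehead's lemma. For $g\in\GL_m(R)$ put
\[
u_g(z)=\begin{pmatrix}I&zg\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\-zg^{-1}&I\end{pmatrix}
\begin{pmatrix}I&zg\\0&I\end{pmatrix},
\qquad\text{so that}\quad
u_g(1)=\begin{pmatrix}0&g\\-g^{-1}&0\end{pmatrix}.
\]
Identify $M_2(M_m(R))$ with $M_m(R')$. Then $u_g(z)u_{-I}(z)\in\GL_m(R'[z])$ has the value $I$ at $z=0$ and the value $(g,g^{-1})\in\GL_m(R\times R)$ at $z=1$.

Applying this to the middle block of $g_j$, we obtain $\gamma_j(z)\in G_j(R'[z])$ with $\gamma_j(0)=I$ and $\gamma_j(1)=(g_j,g_j^{-1})$. By Lemma~\ref{lem:factor}(a), there is a homomorphism
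\[
f\colon A\to R'[z],\qquad f(X)=\gamma_1(z)\cdots\gamma_n(z).
\]
At $z=1$ the matrix $f(X)$ becomes $(X,\,g_1^{-1}\cdots g_n^{-1})\in\GL_n(R\times R)$. So for each $a\in A$, the value of $f(a)$ at $z=1$ lies in $R\times R$ and has first component $a$. Hence $f$ is injective.

At $z=0$ the matrix $f(X)$ becomes $I$, so $f(X)$ is Gaussian over the power series ring $R'[[z]]$. By Lemma~\ref{lem:gauss}, the injective map $A\to R'[z]\subseteq R'[[z]]$ factors through $\varphi$.
\end{proof}

This proves (ii)$\Rightarrow$(iii) and completes the proof of Theorem~\ref{A}.

\section{Universality}\label{sec:univ}

For a matrix $M$ over a ring $R$ and an integer $k\ge0$, write $\sr_R(M)\le k$ if
\begin{equation}\label{sr}
M\oplus I_s=UV\quad\text{for some $s\ge0$ and matrices $U,V$ over $R$, where $U$ has $k+s$ columns.}
\end{equation}
This is the stable rank of Cohn and Schofield \cite{CS}. Condition \eqref{sr} is preserved by ring homomorphisms and by increasing $k$. Over a division ring it implies $\rk M\le k$.

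\begin{lemma}[Cramer's rule]\label{lem:cramer}
For every matrix $M$ over a universal localization $\Lambda_\Sigma$, there are $s\ge0$ and a matrix $N$ over $\Lambda$ such that $M\oplus I_s=UNV$ with $U,V$ square and invertible over $\Lambda_\Sigma$.
\end{lemma}

\begin{proof}
Consider the matrices $bc^{-1}d$, where $b,c,d$ are matrices over $\Lambda$ and $c$ is square and invertible over $\Lambda_\Sigma$. They include the matrices over $\Lambda$ and the inverses of the members of $\Sigma$. They are closed under sums and products, since the sum and product of $bc^{-1}d$ and $b'c'^{-1}d'$ are
\[
\begin{pmatrix}b&b'\end{pmatrix}\begin{pmatrix}c&0\\0&c'\end{pmatrix}^{-1}\begin{pmatrix}d\\d'\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}b&0\end{pmatrix}\begin{pmatrix}c&-db'\\0&c'\end{pmatrix}^{-1}\begin{pmatrix}0\\d'\end{pmatrix}.
\]
Entries can be extracted and placed by multiplying by unit rows and columns, so every matrix over $\Lambda_\Sigma$ has this form. If $M=bc^{-1}d$, then block row and column operations turn $N=\left(\begin{smallmatrix}0&b\\-d&c\end{smallmatrix}\right)$ into $M\oplus c$, and then into $M\oplus I_s$.
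\end{proof}

\begin{lemma}\label{lem:free}
Suppose that $S=K\langle Z\rangle_\Sigma$ has a homomorphism to $K$. Then the inclusion $K\langle Z\rangle\subseteq\FF(Z)$ extends to a homomorphism $\iota_S\colon S\to\FF(Z)$, and $\sr_S(M)\le\rk\iota_S(M)$ for every matrix $M$ over $S$.
\end{lemma}

\begin{proof}
A member of $\Sigma$ has an invertible image over $K$, so it does not factor through a smaller size. By (FF) it is invertible over $\FF(Z)$, and so $\iota_S$ exists. If $\rk\iota_S(M)=k$, then the matrix $N$ of Lemma~\ref{lem:cramer} has rank $k+s$ over $\FF(Z)$. Factoring $N$ by (FF) gives \eqref{sr}.
\end{proof}

The lemma applies to $B$ and gives $\iota_B\colon B\to F$. If $\iota_B(b)=0$, then $\sr_B(b)\le0$, so $b=0$ because $B$ lies in a division ring by (MN). With Proposition~\ref{prop:inj}, we may therefore regard $A\subseteq B\subseteq F$.

\begin{proposition}\label{prop:rank}
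For every matrix $M$ over $A$, we have $\sr_A(M)\le\rk_FM$.
\end{proposition}

\begin{proof}
We first use the Gram--Schmidt process to make $A$ a retract of a localized free algebra. Let $\Xi\in\HH$ and $\Xi'\in\HH'$ have distinct indeterminates in all permitted positions, and let $Z$ be the set of these indeterminates. Put $G=\Xi'\Xi$, and let $S$ be the localization of $K\langle Z\rangle$ at $\Xi,G[1],\dots,G[n]$. The substitution $\Xi\mapsto X$, $\Xi'\mapsto Y$ sends $G$ to $I$, so it defines a homomorphism $\pi\colon S\to A$.

Over $S$ we have $G=L_GP_GT_G^{-1}$. The invertible matrix $\Xi T_G$ therefore has inverse $(L_GP_G)^{-1}\Xi'$, and it is admissible by \eqref{tri}. Define $\sigma\colon A\to S$ by $\sigma(X)=\Xi T_G$. Uniqueness of the Gauss factors gives $\pi(T_G)=I$, so $\pi\sigma=\operatorname{id}_A$.

Lemma~\ref{lem:free} applies to $S$, because of $\varepsilon\pi\colon S\to K$. Put $\theta=\iota_S\sigma\colon A\to\FF(Z)$. For every matrix $M$ over $A$ we get $\sr_S(\sigma(M))\le\rk\theta(M)$, and applying $\pi$ gives
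\begin{equation}\label{theta}
\sr_A(M)\le\rk\theta(M).
\end{equation}

It remains to show that $\rk\theta(M)\le\rk_FM$. Apply \eqref{theta} to $X[q]$. Since $\varepsilon(X[q])=I_q$, we obtain $q\le\rk\theta(X[q])$. So $\theta(X)$ is Gaussian, and by Lemma~\ref{lem:gauss}, $\theta$ extends to $\beta\colon B\to\FF(Z)$. Lemma~\ref{lem:free} gives $\sr_B(M)\le\rk_FM$, and applying $\beta$ gives $\rk\theta(M)\le\rk_FM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}{\rm(a)}]
Let $F_0$ be the division subring of $F$ generated by $A$. The matrix $X=LPT^{-1}$ is Gaussian over $F$, hence over $F_0$. By uniqueness, its factors $L,P,T$ have entries in $F_0$. So $F_0=F$. By Proposition~\ref{prop:rank}, every homomorphism $f$ from $A$ to a division ring satisfies $\rk f(M)\le\rk_FM$ for all $M$. Thus $F$ is universal.
\end{proof}

\section{The projective rank function}

Proposition~\ref{prop:rank} and the inclusion $A\subseteq F$ say that $A$ is a pseudo-Sylvester domain in the sense of \cite{CS}. Parts (b) and (c) follow by standard arguments for such rings, which we include.

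\begin{proof}[Proof of Theorem~\ref{B}{\rm(b)}]
The formula $\rho(Q)=\dim_F(Q\otimes_AF)$ defines an integer-valued projective rank function. Let $Q$ be the image of an idempotent matrix $M$ over $A$, and put $k=\rho(Q)=\rk_FM$. If $k=0$ then $M=0$, so $\rho$ is faithful.

By Proposition~\ref{prop:rank}, write $M\oplus I_s=UV$ as in \eqref{sr}. This product has rank $k+s$, so over $F$ the matrix $U$ has a left inverse and $V$ has a right inverse. From $UVUV=UV$ we get $VU=I_{k+s}$. Hence $U$ maps $A^{k+s}$ isomorphically onto the image $Q\oplus A^s$ of $UV$. So $Q$ is stably free, and every projective rank function takes the value $k$ on it.

Finally, the upper left $j\times w_j$ block of $Y$ has the upper left $w_j\times j$ block of $X$ as a right inverse. So $Q_j\oplus A^j\cong A^{w_j}$ and $\rho(Q_j)=w_j-j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}{\rm(c)}]
In block form, with $U=\binom{U_1}{U_2}$ and $V=(V_1\ \ V_2)$, condition \eqref{sr} gives
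\begin{equation}\label{blocks}
M=U_1V_1,\qquad U_2V_1=0,\qquad U_2V_2=I_s.
\end{equation}
Let $M$ be a square matrix over $A$ and $k=\rk_FM$. By Proposition~\ref{prop:rank} and \eqref{blocks}, $M$ factors through $\ker U_2$. Since $\ker U_2\oplus A^s\cong A^{k+s}$, this is a finitely generated projective module with $\rho(\ker U_2)=k$. Tensoring with $F$ shows that $M$ cannot factor through one of smaller rank. So the set $\Sigma$ of $\rho$-full matrices is the set of matrices over $A$ that are invertible over $F$.

Let $\psi\colon A_\Sigma\to F$ be the induced map. By Lemma~\ref{lem:cramer}, a square matrix over $A_\Sigma$ whose image under $\psi$ is invertible is itself invertible, because the associated matrix $N$ lies in $\Sigma$.

Suppose that $\psi(a)=0$. The matrix $N$ that Lemma~\ref{lem:cramer} associates with $a$ has rank $s$ over $F$, so Proposition~\ref{prop:rank} applied to $N$ gives $\sr_{A_\Sigma}(a)\le0$. In the resulting equations \eqref{blocks} for $M=(a)$, the matrix $U_2$ is square and has a right inverse. So $\psi(U_2)$ is invertible, and hence so is $U_2$. Then $V_1=0$ and $a=0$.

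Thus $\psi$ is injective, and every nonzero element of $A_\Sigma$ is invertible. The image of $\psi$ is a division ring containing $A$, so it is $F$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} G. M. Bergman, Coproducts and some universal ring constructions, \emph{Trans. Amer. Math. Soc.} 200 (1974), 33--88.
\bibitem{C1} P. M. Cohn, \emph{Skew Fields: Theory of General Division Rings}, Cambridge University Press, 1995.
\bibitem{C2} P. M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.
\bibitem{CS} P. M. Cohn and A. H. Schofield, On the law of nullity, \emph{Math. Proc. Cambridge Philos. Soc.} 91 (1982), 357--374.
\bibitem{H} R. Hazrat, The graded structure of Leavitt path algebras, \emph{Israel J. Math.} 195 (2013), 833--895.
\bibitem{HP} R. Hazrat and R. Preusser, Applications of normal forms for weighted Leavitt path algebras: simple rings and domains, \emph{Algebr. Represent. Theory} 20 (2017), 1061--1083.
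\bibitem{HPS} R. Hazrat, R. Preusser and A. Shchegolev, Irreducible representations of Leavitt algebras, arXiv:2103.11700.
\bibitem{KT} Huynh Viet Khanh and Vo Hoang Thanh, Division rings of fractions of LV-algebras, arXiv:2611.29959 (2026).
\bibitem{M} A. I. Malcev, On the embedding of group algebras in division algebras, \emph{Dokl. Akad. Nauk SSSR} 60 (1948), 1499--1501.
\bibitem{N} B. H. Neumann, On ordered division rings, \emph{Trans. Amer. Math. Soc.} 66 (1949), 202--252.
\bibitem{P} R. Preusser, The V-monoid of a weighted Leavitt path algebra, \emph{Israel J. Math.} 234 (2019), 125--147.
\end{thebibliography}

\end{document}
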